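\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Convergence or vacuum]{Convergence or vacuum for large solutions of the Schr\"odinger--Langevin equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the logarithmic Schr\"odinger--Langevin equation on $\T^d$. Its constant plane waves are known to attract small perturbations when the nonlinear parameter satisfies $\lambda>-\frac12$. We treat data of any size and every real $\lambda$. For $d\le3$, a solution is global and converges in Sobolev norm to a stationary state if and only if its modulus stays bounded away from zero. In any dimension, this happens if and only if its logarithm stays bounded. The plane wave is stable exactly when $\lambda\ge-\frac12$, and it is then the only possible limit. We obtain the optimal rates, including a $t^{-1/2}$ law with an explicit profile at $\lambda=-\frac12$. On the circle we find the exact energy threshold for the formation of vacuum in finite time.
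\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^d=\R^d/(2\pi\Z)^d$, $d\ge1$, we study the Schr\"odinger--Langevin equation
\begin{equation}\label{SL}
i\partial_t\psi+\Delta\psi=\lambda\psi\log|\psi|^2+\frac{\mu}{2i}\,\psi\log\Big(\frac{\psi}{\bar\psi}\Big),\qquad \psi(0)=\psi^0,
\end{equation}
where $\lambda\in\R$ and $\mu>0$. The logarithmic nonlinearity comes from \cite{BM}, and the friction term from Kostin \cite{Kostin}. In hydrodynamic variables, \eqref{SL} describes an isothermal quantum fluid with linear drag. The flow preserves the $L^2$ norm and dissipates the energy. The friction involves the phase of $\psi$, so the equation loses its meaning when $\psi$ vanishes, that is, when \emph{vacuum} forms.

The energy was used as a Lyapunov function by V\'an and F\"ul\"op \cite{VF}. On $\R^d$, Chauleur \cite{Ch} described the large time behaviour under assumptions of global existence and regularity. On $\T^d$, the basic stationary solutions are the constant plane waves
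\[
\nu_\rho=\rho\,e^{-2i\lambda\log\rho/\mu},\qquad\rho>0 .
\]
Chauleur and Faou \cite[Theorem 1]{CF} proved that, for $\lambda>-\frac12$ and $s>\frac d2$, small $H^s$ perturbations of $\nu_\rho$ with the same $L^2$ norm converge to $\nu_\rho$ exponentially fast. This is the theorem that we extend.

Larger data have been considered for related models, with a Poisson coupling and other pressure laws. On the circle, Antonelli, Marcati and Zheng \cite{AMZ} constructed global $H^2$ solutions under an explicit energy bound, and proved exponential decay when the friction is strong enough. Zheng \cite{Zheng} obtained such results on $\T^2$, again for strong friction, under a condition bounding the energy and the $H^2$ norm in terms of the mass. For \eqref{SL}, a large mass brings no gain, since it can be scaled out.

It is natural to ask whether $\nu_\rho$ attracts \emph{all} data on which \eqref{SL} is defined. We show that it does not, because vacuum can form in finite time. We also show that, for $\lambda\ge-\frac12$ and $d\le3$, approaching vacuum is the only obstruction. More generally, Theorem \ref{thmA} characterizes the convergent solutions for every $d$, $\lambda$ and $\mu>0$, with no condition on the size of the data. Theorem \ref{thmB} settles the stability of $\nu_\rho$ for every $\lambda$, with optimal rates. Theorem \ref{thmC} gives the exact energy threshold for global existence on the circle. An energy barrier against vacuum is also used in \cite{AMZ}, and in sharp form for the Gross--Pitaevskii equation in \cite{Wegner}. A different mechanism of breakdown, driven by boundary conditions, appears in \cite{GGZ}.

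The main difficulty is that the dissipation controls only the gradient of the phase, at the level of the energy, while we need decay in $H^s$. We show that high frequencies are eventually damped whatever their size, by means of a bilinear estimate whose constant is small as soon as the solution is $L^2$-close to a stationary state. The proof uses the Strichartz estimate of Bourgain and Demeter \cite{BD} and Bourgain's decomposition in frequency cubes \cite{Bo}; see \cite{Lee} for its combination with paraproducts. The passage from weak to strong convergence is in the spirit of the theory of weakly damped Schr\"odinger equations \cite{Ghi,Gou}. To single out one limit, we follow the method of Simon \cite{Simon} and Haraux and Jendoubi \cite{HJ}.

Section \ref{sec2} defines solutions and states the results. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5} respectively.

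\section{Functional setting and main results}\label{sec2}

We write $\av u$ for the average of $u$ over $\T^d$ and $u_j$, $j\in\Z^d$, for its Fourier coefficients. Lebesgue norms and the real pairing $(u,v)=\re\av{\bar uv}$ refer to the normalized measure, and $\|u\|_{H^s}^2=\sum_j(1+|j|^2)^s|u_j|^2$. Throughout, $s>\frac d2$, so that $H^s$ is an algebra and multiplication by an element of $H^s$ is bounded on $H^\sigma$ for $|\sigma|\le s$.

A \emph{solution} on $[0,T)$ is a function $\psi=e^\phi$, with $\phi=r+iS\in C([0,T),H^s)$, such that
\begin{equation}\label{SL2}
i\partial_t\psi+\Delta\psi=V\psi,\qquad V=2\lambda r+\mu S=z\phi+\bar z\bar\phi,\qquad z=\lambda-\frac{i\mu}2 .
\end{equation}
We set $a=|\psi|=e^r$. The admissible data are thus the nonvanishing functions of $H^s$ with zero winding numbers, together with a choice of logarithm $\phi^0$. They include those of \cite{CF}. In terms of $r$ and $S$, the equation reads
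\begin{equation}\label{rS}
\begin{aligned}
\partial_tr&=-\Delta S-2\nabla r\cdot\nabla S,\\
\partial_tS&=\Delta r+|\nabla r|^2-|\nabla S|^2-2\lambda r-\mu S .
\end{aligned}
\end{equation}

On bounded subsets of $H^s$ where $\|\psi/\psi^0-1\|_{L^\infty}\le\frac12$, the function $\phi=\phi^0+\log(\psi/\psi^0)$ depends on $\psi$ in a Lipschitz way. Moreover $\|e^{it\Delta}\psi^0-\psi^0\|_{L^\infty}\le Ct^\gamma\|\psi^0\|_{H^s}$ for some $\gamma>0$. The contraction principle therefore gives a unique solution, continuous with respect to $\phi^0$, for a time depending only on $\|\phi^0\|_{H^s}$. We denote the maximal time by $T^*$.

For $s\ge1$ and any smooth $F:\C\to\C$, we have the tame estimate
\begin{equation}\label{tame}
\|\phi\|_{L^\infty}\le M\quad\Longrightarrow\quad\|F(\phi)\|_{H^s}\le C_{F,M}\,(1+\|\psi\|_{H^s}).
\end{equation}
Indeed, Moser's composition estimate \cite[Chapter 2]{BCD} bounds $\|F(\phi)\|_{H^s}$ by $C(1+\|\phi\|_{H^s})$, and $\|1/\psi\|_{H^s}$ by $C(1+\|\psi\|_{H^s})$. It remains to apply to $\nabla\phi=\psi^{-1}\nabla\psi$ the product rule $\|f\nabla g\|_{H^{s-1}}\le C(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s})$. By \eqref{tame} and Gronwall's lemma, for $s\ge1$,
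\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad\phi\text{ is unbounded on }[0,T^*)\times\T^d .
\end{equation}
For the same reason, smooth data give smooth solutions on all of $[0,T^*)$.

The norm $\|\psi\|_{L^2}$ is conserved, and multiplication by $\nu_\rho$ maps solutions to solutions. Hence we may normalize $\|\psi\|_{L^2}=1$, and the plane wave is then $\nu_1=1$. For $s\ge1$ the energy is
\[
E(\psi)=K+U(a),\qquad K=\av{a^2|\nabla S|^2},\qquad U(a)=\|\nabla a\|_{L^2}^2+\lambda\av{a^2\log a^2},
\]
and a computation on smooth solutions, followed by approximation, gives
\begin{equation}\label{energy}
\frac{\dd}{\dd t}E(\psi)=-2\mu K .
\end{equation}
Stationary solutions therefore have a constant phase. They are the functions $a_*e^{iS_*}$ with $S_*=-\omega/\mu$, $\omega\in\R$, and
\begin{equation}\label{stat}
\Gamma_\omega(a_*):=-\Delta a_*+\lambda a_*\log a_*^2-\omega a_*=0,\qquad a_*>0 .
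\end{equation}
When $\|a_*\|_{L^2}=1$, we have $\omega=U(a_*)$.

Our main result concerns solutions of arbitrary size.

\begin{theorem}\label{thmA}
Let $\lambda\in\R$, $\mu>0$, and $s>\frac d2$ with $s\ge1$. For a maximal solution $\psi=e^\phi$ of \eqref{SL}, consider the following properties.
\begin{itemize}
\item[(a)] $T^*=\infty$, and $\phi(t)$ converges in $H^s$ to the logarithm of a stationary solution as $t\to\infty$.
\item[(b)] $\phi$ is bounded on $[0,T^*)\times\T^d$.
\item[(c)] $|\psi|$ is bounded away from zero on $[0,T^*)\times\T^d$.
\end{itemize}
Then \emph{(a)} and \emph{(b)} are equivalent in every dimension. If $d\le3$, all three properties are equivalent. If $\lambda\ge-\frac12$, the stationary solution in \emph{(a)} is $\nu_\rho$, with $\rho=\|\psi^0\|_{L^2}$.
\end{theorem}

The second result describes the dynamics near the plane wave. We write $|j|_1=|j_1|+\dots+|j_d|$.

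\begin{theorem}\label{thmB}
Let $\lambda\in\R$, $\mu>0$ and $s>\frac d2$. There is $\eps_0>0$ such that the following holds for data with $\|\psi^0\|_{L^2}=1$ and $\eps:=\|\psi^0-1\|_{H^s}\le\eps_0$, the logarithm being the principal one.
\begin{itemize}
\item[(i)] If $\lambda>-\frac12$, the solution is global and
\begin{equation}\label{exp}
\|\psi(t)-1\|_{H^s}\le C\eps\,(1+\beta t)e^{-\alpha t},\qquad\alpha=\frac\mu2-\Big(\frac{\mu^2}4-1-2\lambda\Big)_+^{1/2},
\end{equation}
where $\beta=1$ if $\mu^2=4(1+2\lambda)$ and $\beta=0$ otherwise. This rate is attained by data arbitrarily close to $1$. Moreover, for every $\eta\in(0,1)$ and $j\ne0$,
\begin{equation}\label{modes}
|\psi_j(t)|\le C_{\eta,\psi^0}\,|j|^{-s}e^{-(1-\eta)\gamma_jt},\qquad\gamma_j=\min\Big(\alpha|j|_1,\frac\mu2\Big).
\end{equation}
\item[(ii)] If $\lambda=-\frac12$, the solution is global and $\|\psi(t)-1\|_{H^s}\le C\eps(1+\eps^2t)^{-1/2}$. There are a set $\Jc\subset\{1,\dots,d\}$ and points $y_k\in\T$ such that, in $H^s$,
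\begin{equation}\label{profile}
\psi(t,x)=1+\sqrt{\frac{3\mu}{2t}}\,\sum_{k\in\Jc}\cos(x_k-y_k)+o(t^{-1/2}).
\end{equation}
If $\Jc$ is empty, the convergence is exponential. Every set $\Jc$ occurs for data arbitrarily close to $1$.
\item[(iii)] If $\lambda<-\frac12$, there are smooth data with $\eps$ arbitrarily small whose solutions leave the ball $\|\psi-1\|_{H^s}\le\eps_0$.
\end{itemize}
\end{theorem}

Let us comment on these statements.
\begin{itemize}
\item For $\lambda\ge-\frac12$, every solution satisfying (b), or (c) if $d\le3$, eventually enters the ball of Theorem \ref{thmB} after normalization. The rates in (i) and (ii) thus hold for large solutions as well.
\item Data near another constant $e^{i\theta_0}$ are covered too, since multiplication by $\exp(i\theta_0e^{-\mu t})$ preserves solutions.
\item Estimate \eqref{exp} is due to \cite{CF}, except that we remove the factor $t$ allowed there when a higher mode carries a Jordan block. Estimate \eqref{modes} replaces the bound on individual modes stated in \cite{CF}, which does not hold in general; see Remark \ref{rem}.
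\item The value $-\frac12$ corresponds to the sharp logarithmic Sobolev inequality on the circle, due to Weissler and Rothaus (see \cite{DGJ}). The law $t^{-1/2}$ reflects a quartic degeneracy of the energy, of the kind studied in \cite{Frank}.
\item For $\lambda<-\frac12$, the limit in (a) need not be constant. This is consistent with the simulation at $\lambda=-1$ in \cite{CF}, where the nonzero modes level off.
\item For $d\ge4$, we do not know whether (c) alone implies (a). The assumption $s\ge1$, which says that the energy is finite, is a restriction only when $d=1$.
\end{itemize}

Our last result decides when vacuum can occur on the circle. Set
\[
E_*=\min\big\{U(a)\ \big|\ a\in H^1(\T,\R),\ \|a\|_{L^2}=1,\ a(0)=0\big\}.
\]

\begin{theorem}\label{thmC}
Let $d=1$, $s\ge1$, $\lambda\in\R$ and $\mu>0$.
\begin{itemize}
\item[(i)] Every solution with $\|\psi^0\|_{L^2}=1$ and $E(\psi^0)<E_*$ satisfies property \emph{(a)}. The number $E_*$ is strictly larger than the minimal energy at unit mass, and it is positive if $\lambda\ge-\frac12$.
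\item[(ii)] For every $\delta>0$ there is a smooth admissible datum with $\|\psi^0\|_{L^2}=1$ and $E(\psi^0)<E_*+\delta$, such that $T^*<\infty$ and $\inf_{[0,T^*)\times\T}|\psi|=0$.
\end{itemize}
\end{theorem}

The threshold does not depend on $\mu$. For instance $E_*=\frac14$ when $\lambda=0$. Solutions depending only on $x_1$ show that vacuum can form in finite time in every dimension.

\section{Convergence of large solutions}\label{sec3}

We prove Theorem \ref{thmA}. Clearly (a) implies (b), and (b) implies (c). In this section we assume that $\|\psi\|_{L^2}=1$ and $a\ge c>0$. Constants may depend on the solution, but not on time.

\subsection{Energy bounds and limit set}
The inequalities of Jensen and Sobolev give
\begin{equation}\label{jensen}
0\le\av{a^2\log a^2}\le C\big(1+\log\|a\|_{H^1}\big).
\end{equation}
By \eqref{energy}, $\psi$ is then bounded in $H^1$ and $\int_0^{T^*}K\,\dd t<\infty$. We have $|\nabla\phi|\le|\nabla\psi|/c$ and $\log c\le r\le a$. Averaging the second equation of \eqref{rS} gives
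\[
\frac{\dd}{\dd t}\av S+\mu\av S=\|\nabla r\|_{L^2}^2-\|\nabla S\|_{L^2}^2-2\lambda\av r=O(1),
\]
so that $\av S$ is bounded. Setting $b=e^{2iS}$, we conclude that
\begin{equation}\label{H1}
\psi,\ \phi,\ V\text{ and }b\text{ are bounded in }H^1\text{ on }[0,T^*).
\end{equation}

\begin{lemma}\label{limit}
Assume $T^*=\infty$, and let $\Omega$ be the set of limit points of $\phi(t)$ in $L^2$ as $t\to\infty$. Then $\Omega$ is compact in $C^\infty$ and consists of logarithms of stationary solutions of unit mass. For every $T>0$,
\[
\lim_{t\to\infty}\ \inf_{\phi_*\in\Omega}\ \sup_{t'\in[t,t+T]}\big(\|\phi(t')-\phi_*\|_{L^2}+\|\psi(t')-e^{\phi_*}\|_{L^2}\big)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{H1}, \eqref{SL2} and \eqref{rS}, $\partial_t\phi$ and $\partial_t\psi$ are bounded in $H^{-1}+L^1\subset H^{-d}$. Let $t_n\to\infty$. By Ascoli's theorem, along a subsequence $\phi(t_n+\cdot)$ and $\psi(t_n+\cdot)$ converge in $C_{\rm loc}(\R,L^2)$, to $\tilde\phi$ and $e^{\tilde\phi}=\tilde ae^{i\tilde S}$. The product $V\psi$ converges in $L^1$, so the limit solves \eqref{SL2} in the sense of distributions.

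Since $K$ is integrable in time, $\nabla\tilde S=0$. Thus $\tilde S$ is a bounded Lipschitz function of $t\in\R$ alone. Multiplying the equation by $e^{-i\tilde S}$ and separating real and imaginary parts, we get
\[
\partial_t\tilde a=0,\qquad-\Delta\tilde a+\lambda\tilde a\log\tilde a^2=-(\tilde S'+\mu\tilde S)\,\tilde a .
\]
Hence $\tilde S'+\mu\tilde S$ is a constant $-\omega$, and boundedness on $\R$ forces $\tilde S=-\omega/\mu$. The limit is therefore stationary, which proves the convergence statement.

Finally $\tilde a\ge c$, both $\omega$ and $\|\tilde a\|_{H^1}$ are uniformly bounded, and the nonlinearity is $O(\tilde a^{1+\eta})$ for every $\eta>0$. Elliptic regularity bounds $\Omega$ in every $C^k$, and $\Omega$ is closed.
\end{proof}

The next lemma gives the last assertion of Theorem \ref{thmA}. Its proof uses an integration by parts that is classical in connection with the logarithmic Sobolev inequality on the circle; compare \cite{DGJ}.

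\begin{lemma}\label{rigid}
If $\lambda\ge-\frac12$, every smooth positive solution $a$ of \eqref{stat} is constant.
\end{lemma}

\begin{proof}
Let a prime denote $\partial_{x_k}$, and set $v=a'/a$. Dividing \eqref{stat} by $a$ and differentiating gives $\dive(a^2\nabla v)=2\lambda a^2v$. Hence
\[
\av{a^2v'^2}\le\av{a^2|\nabla v|^2}=-2\lambda\av{a'^2}\le\av{a'^2}.
\]
On the other hand $av'=a''-a'^2/a$ and $\av{a''a'^2/a}=\frac13\av{a'^4/a^2}$. With Wirtinger's inequality, this gives
\[
\av{a^2v'^2}=\av{a''^2}+\tfrac13\av{a'^4/a^2}\ge\av{a'^2}+\tfrac13\av{a'^4/a^2}.
\]
Therefore $a'=0$.
\end{proof}

\subsection{A bilinear estimate}
Let $I$ be an interval of length at most $T$. We use the following estimate of Bourgain and Demeter \cite[Theorem 2.4]{BD}. If $h$ has Fourier support in $[-M,M]^d$, then for every $\kappa>0$,
\begin{equation}\label{BD}
\|e^{it\Delta}h\|_{L^{2(d+2)/d}(I\times\T^d)}\le C_{\kappa,T}\,M^\kappa\|h\|_{L^2}.
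\end{equation}
By Galilean invariance, the cube may be centred at any point of $\Z^d$. We fix $\kappa=\frac1{10(d+2)}$.

Let $P_M$, $M=1,2,4,\dots$, be smooth Littlewood--Paley projectors in $x$. For functions on $I\times\T^d$, define
\[
\|f\|_Z=\sum_MM^\kappa\|P_Mf\|_{L^{d+2}(I\times\T^d)},\qquad
\|F\|_{\Nc^\sigma}=\sup_{I'}\Big\|\int_{I'}e^{-it\Delta}F(t)\,\dd t\Big\|_{H^\sigma},
\]
where $I'$ ranges over the subintervals of $I$. We abbreviate $L^p(I,H^\sigma)$ to $L^pH^\sigma$.

\begin{lemma}\label{bilinear}
The following estimates hold, with constants depending only on $T$, $d$ and the Sobolev exponents.
\begin{itemize}
\item[(i)] For every $d$ and $s\ge1$,
\[
\|f\nabla w\|_{\Nc^{s-1}}\le C\big(\|f\|_Z\|w\|_{L^\infty H^s}+\|w\|_Z\|f\|_{L^\infty H^s}\big).
\]
\item[(ii)] For $d\le3$ and $0\le\sigma\le\frac9{10}$,
\[
\|fu\|_{\Nc^\sigma}\le C|I|^{1/2}\|f\|_{L^\infty H^{19/20}}\|u\|_{L^\infty H^\sigma}.
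\]
\item[(iii)] If $\|f\|_{L^\infty(I\times\T^d)}+\|f\|_{L^\infty H^1}\le R$ and $\|f\|_{L^\infty L^2}\le\delta$, then $\|f\|_Z\le C_R\,\delta^{1/(d+2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $M$ and split $h=\sum_Qh_Q$ along a partition of $\Z^d$ into cubes $Q$ of side $M$. At each time, the functions $(P_Mf)e^{it\Delta}h_Q$ have finitely overlapping Fourier supports. Since $\frac12=\frac1{d+2}+\frac d{2(d+2)}$, H\"older's inequality and \eqref{BD} give
\[
\|(P_Mf)e^{it\Delta}h\|_{L^2L^2}^2\le CM^{2\kappa}\|P_Mf\|_{L^{d+2}(I\times\T^d)}^2\sum_Q\|h_Q\|_{L^2}^2 .
\]
Taking square roots, summing over $M$ and using duality, we obtain
\begin{equation}\label{N0}
\|fu\|_{\Nc^0}\le C\|f\|_Z\|u\|_{L^2L^2}.
\end{equation}
For $\sigma>0$, write $fu=\sum_N\big(P_{\le N}f\,P_Nu+P_{<N}u\,P_Nf\big)$. The $N$-th term has frequencies $O(N)$. For such a series and $\sigma>0$, one has $\|\sum F_N\|_{H^\sigma}^2\le C\sum N^{2\sigma}\|F_N\|_{L^2}^2$. Applying \eqref{N0} to each product yields
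\begin{equation}\label{Ns}
\|fu\|_{\Nc^\sigma}^2\le C\|f\|_Z^2\|u\|_{L^2H^\sigma}^2+C\sum_NN^{2\sigma}\|P_{<N}u\|_Z^2\|P_Nf\|_{L^2L^2}^2 .
\end{equation}
This also holds for $\sigma=0$, by \eqref{N0}. Statement (i) follows from $\|P_{<N}\nabla w\|_Z\le CN\|w\|_Z$.

If $d\le3$, Bernstein's inequality gives $M^\kappa\|P_Mg\|_{L^{d+2}(\T^d)}\le CM^{14/15}\|P_Mg\|_{L^2}$. Hence $\|f\|_Z\le C\|f\|_{L^\infty H^{19/20}}$ and $\|P_{<N}u\|_Z\le CN^{14/15-\sigma}\|u\|_{L^\infty H^\sigma}$. Inserting these bounds in \eqref{Ns} proves (ii).

For (iii), we have $\|P_Mf(t)\|_{L^2}\le C_R(\delta/M)^{1/2}$. Interpolation with $L^\infty$ gives $\|P_Mf(t)\|_{L^{d+2}}\le C_R(\delta/M)^{1/(d+2)}$, and $\kappa<\frac1{d+2}$.
\end{proof}

\subsection{Damping of high frequencies}
Any first derivative $u$ of $\psi$ solves
\begin{equation}\label{lin}
\partial_tu=i\Delta u-i(V+z)u-i\bar z\,b\,\bar u .
\end{equation}
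For $\phi_*\in\Omega$, let $L_*$ be the real linear operator on the right-hand side, with the coefficients $V_*$ and $b_*$ of $\phi_*$.

\begin{lemma}\label{damp}
Let $\sigma\ge0$. There is a constant $C_0$ such that, for all $T>0$ and $\phi_*\in\Omega$, every solution of $\partial_tu=L_*u+F$ on $I=[0,T]$ satisfies
\[
\|u(t)\|_{H^\sigma}\le C_0e^{-\mu t/2}\|u(0)\|_{H^\sigma}+C_T\big(\|u(0)\|_{H^{-1}}+\|F\|_{\Nc^\sigma}\big),\qquad t\in I,
\]
where $C_T$ does not depend on $\phi_*$.
\end{lemma}

\begin{proof}
First let $F=0$. The phase $S_*$ is constant, so we may write $u=e^{iS_*}(p+iq)$ with $p,q$ real. With $H_*=-\Delta+V_*$, the equation becomes
\[
\partial_tp=H_*q,\qquad\partial_tq=-(H_*+2\lambda)p-\mu q .
\]
On the eigenspace of $H_*$ with eigenvalue $n$, the flow is $e^{tA_n}$, where
\[
A_n=\begin{pmatrix}0&n\\-n-2\lambda&-\mu\end{pmatrix}.
\]
Setting $\delta_n^2=n(n+2\lambda)-\mu^2/4$, we have $(A_n+\frac\mu2)^2=-\delta_n^2$, and therefore
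\begin{equation}\label{block}
e^{tA_n}=e^{-\mu t/2}\Big(\cos(\delta_nt)+\frac{\sin(\delta_nt)}{\delta_n}\Big(A_n+\frac\mu2\Big)\Big).
\end{equation}
For $n\ge n_0(\lambda,\mu)$, $\delta_n$ is comparable to $n$, so $|e^{tA_n}|\le Ce^{-\mu t/2}$. For $\Lambda$ large, the Sobolev norms defined by powers of $H_*+\Lambda$ are equivalent to the usual ones, uniformly on $\Omega$. On the spectral subspace $n\le n_0$ they are all comparable to the $H^{-1}$ norm. This proves the lemma for $F=0$.

In general, let $D(t)=\int_0^te^{i(t-t')\Delta}F(t')\,\dd t'$, so that $\|D\|_{L^\infty H^\sigma}\le\|F\|_{\Nc^\sigma}$. The difference $u-D$ solves the same equation with source $(L_*-i\Delta)D$. Since $L_*-i\Delta$ is bounded on $H^\sigma$, Duhamel's formula concludes the proof.
\end{proof}

\subsection{Global existence and compactness}
We treat two cases together.
\begin{itemize}
\item Case I: $d\le3$ and (c) holds. We set $\sigma=\min(s-1,\frac9{10})$.
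\item Case II: $d$ is arbitrary and (b) holds. We set $\sigma=s-1$.
\end{itemize}
In Case I we have $1+\sigma>\frac d2$. A bound on $\psi$ in $H^{1+\sigma}$ then bounds $\nabla\phi=\nabla\psi/\psi$ in $L^q$ for some $q>d$. By \eqref{H1}, it also bounds $\phi$ in $L^\infty$.

We first check that $T^*=\infty$. In Case II this is \eqref{cont}. In Case I, apply Duhamel's formula to \eqref{lin}, with Lemma \ref{bilinear}(ii) and \eqref{H1}. We find $\tau>0$ such that $\|\nabla\psi\|_{H^\sigma}$ at most doubles on each interval of length $\tau$. So $\phi$ is bounded on bounded time intervals, and \eqref{cont} applies again.

Now fix $T$ with $C_0e^{-\mu T/2}\le\frac12$, and let $I_n=[nT,(n+1)T]$. By Lemma \ref{limit}, there are stationary solutions $\psi^{(n)}=e^{\phi^{(n)}}$, with $\phi^{(n)}\in\Omega$, such that $\phi-\phi^{(n)}$ and $w=\psi-\psi^{(n)}$ tend to $0$ in $L^\infty(I_n,L^2)$. In particular $\psi^{(n+1)}-\psi^{(n)}\to0$ in $L^2$, hence in $C^\infty$. Set
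\[
X_n=\|\nabla w(nT)\|_{H^\sigma},\qquad Y_n=\sup_{I_n}\|\nabla w\|_{H^\sigma}.
\]
Let $L_*$, $V_*$ and $b_*$ be associated with $\phi^{(n)}$. Since $L_*\nabla\psi^{(n)}=0$, equation \eqref{lin} gives, componentwise on $I_n$,
\[
\partial_t\nabla w=L_*\nabla w+F_n,\qquad F_n=-i(V-V_*)\nabla\psi-i\bar z(b-b_*)\nabla\bar\psi .
\]
We claim that, as $n\to\infty$,
\begin{equation}\label{small}
\|F_n\|_{\Nc^\sigma}=o(1)\,(1+Y_n).
\end{equation}
Let $f$ be $V-V_*$ or $b-b_*$. On $I_n$, it is bounded in $H^1$ and tends to $0$ in $L^2$. It suffices to estimate $f\nabla w$ and $f\nabla\psi^{(n)}$, since complex conjugation preserves all the norms on the right-hand sides in Lemma \ref{bilinear}.

In Case I, $f\to0$ in $L^\infty H^{19/20}$ by interpolation, and \eqref{small} follows from Lemma \ref{bilinear}(ii).

In Case II, $f$ and $w$ are also bounded in $L^\infty$, so $\|f\|_Z+\|w\|_Z\to0$ by Lemma \ref{bilinear}(iii). By \eqref{tame}, $\|f\|_{L^\infty H^s}\le C(1+Y_n)$. Lemma \ref{bilinear}(i) then gives the required bound for $f\nabla w$. For the other term, at each time,
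\[
\|f\nabla\psi^{(n)}\|_{H^{s-1}}\le C\|f\|_{L^2}^{1/s}\|f\|_{H^s}^{1-1/s}=o(1)\,(1+Y_n).
\]
This proves \eqref{small}.

We have $\|\nabla w\|_{H^{-1}}\le\|w\|_{L^2}\to0$. Lemma \ref{damp} and \eqref{small} therefore give
\[
Y_n\le C_0X_n+o(1)(1+Y_n),\qquad X_{n+1}\le\tfrac12X_n+o(1)(1+Y_n).
\]
As $Y_n$ is finite, it can be absorbed in the first inequality. Then $X_{n+1}\le\frac34X_n+o(1)$ for large $n$, so that $X_n\to0$ and $Y_n\to0$.

In Case I, this shows that $\psi$ is bounded in $H^{1+\sigma}$ on $[0,\infty)$. Hence (c) implies (b) when $d\le3$.

In Case II, $\psi/\psi^{(n)}\to1$ in $L^\infty(I_n,H^s)$. Since $\phi-\phi^{(n)}\to0$ in $L^2$, this difference is the principal logarithm of $\psi/\psi^{(n)}$ for large $n$. We have shown that (b) implies
\begin{equation}\label{dist}
T^*=\infty\qquad\text{and}\qquad\operatorname{dist}_{H^s}(\phi(t),\Omega)\to0 .
\end{equation}

\subsection{Uniqueness of the limit}
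By Lemma \ref{rigid}, the proof is complete if $\lambda\ge-\frac12$. For general $\lambda$ we need a \L ojasiewicz--Simon inequality. Set $J(a)=U(a)-(\lambda+\omega)\|a\|_{L^2}^2$, whose gradient is $2\Gamma_\omega(a)$.

\begin{lemma}\label{loj}
Let $a_*$ be a smooth solution of \eqref{stat}. There are $\theta\in(0,\frac12]$ and $\delta,C>0$ such that
\[
|J(a)-J(a_*)|^{1-\theta}\le C\|\Gamma_\omega(a)\|_{H^{-1}}
\]
for all real $a\in H^1$ with $\|a-a_*\|_{L^\infty}\le\delta$ and $\|\Gamma_\omega(a)\|_{H^{-1}}\le1$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_\omega$. Let $\Lambda$ bound the absolute value of the derivative of $y\mapsto\lambda y\log y^2-\omega y$ on $[\frac12\min a_*,2\max a_*]$. Let $\Pi$ be the projection on the frequencies $|j|^2\le2\Lambda+1$. Then
\[
\|\nabla h\|_{L^2}^2-\Lambda\|h\|_{L^2}^2\ge\tfrac12\|h\|_{H^1}^2\qquad\text{whenever }\Pi h=0 .
\]
We can thus apply the analytic implicit function theorem in $H^k$, with $k$ large. For $\zeta$ near $\Pi a_*$, it gives $\tilde a(\zeta)$ near $a_*$, analytic in $\zeta$, with $\Pi\tilde a=\zeta$ and $(1-\Pi)\Gamma(\tilde a)=0$.

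Take $\zeta=\Pi a$ and $h=a-\tilde a(\zeta)$. Since $(\Gamma(\tilde a),h)=0$, we have
\[
\tfrac12\|h\|_{H^1}^2\le(\Gamma(a)-\Gamma(\tilde a),h)=(\Gamma(a),h),\qquad|J(a)-J(\tilde a)|\le C\|h\|_{H^1}^2 .
\]
In particular $\|h\|_{H^1}\le2\|\Gamma(a)\|_{H^{-1}}$. The function $\zeta\mapsto J(\tilde a(\zeta))$ is analytic in finitely many variables. Its gradient is $2\Pi\Gamma(\tilde a)$, which is bounded by $C(\|\Gamma(a)\|_{H^{-1}}+\|h\|_{L^2})$. \L ojasiewicz's gradient inequality \cite{Loj} now gives $|J(\tilde a)-J(a_*)|^{1-\theta}\le C\|\Gamma(a)\|_{H^{-1}}$ for some $\theta\in(0,\frac12]$, and the lemma follows.
\end{proof}

Let $\omega=\lim_{t\to\infty}E(\psi(t))$. By \eqref{dist}, every element of $\Omega$ has energy $\omega$, hence phase $-\omega/\mu$. So $S(t)\to-\omega/\mu$ in $H^s$, and it remains to prove that $a(t)$ converges.

Write $\Gamma=\Gamma_\omega(a(t))$, $U=U(a(t))$ and $D=\|\Gamma\|_{H^{-1}}$. Both $K$ and $D$ tend to $0$. Covering $\Omega$ by finitely many neighbourhoods given by Lemma \ref{loj}, we get, for large $t$,
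\begin{equation}\label{UD}
|U-\omega|\le CD^{1/(1-\theta)}.
\end{equation}
The system \eqref{rS} can be written, in $H^{-1}$, as
\[
\partial_ta=-a^{-1}\dive(a^2\nabla S),\qquad a\big(\partial_tS+\mu S+|\nabla S|^2\big)=-\Gamma-\omega a .
\]
The mean $m=\av{a^2S}$ thus satisfies $\dot m+\mu m=K-U$, and $y=a(S-m)$ solves
\[
\partial_ty=-\Gamma-\mu y+(U-\omega)a+R,\qquad R=(S-m)\partial_ta-a|\nabla S|^2-Ka .
\]
Let $g=(1-\Delta)^{-1}\Gamma$. It is bounded in $H^s$, and $\|g\|_{H^1}=D$. Its time derivative is $(1-\Delta)^{-1}(-\Delta+\lambda\log a^2+2\lambda-\omega)\partial_ta$. Multipliers from $H^s$ act on $H^{\pm1}$, so Poincar\'e's inequality gives
\[
\|S-m\|_{H^1}+\|y\|_{H^1}+\|\partial_ta\|_{H^{-1}}+\|\partial_tg\|_{H^{-1}}\le CK^{1/2}.
\]
It follows that $|(R,g)|+|(y,\partial_tg)|\le CK$. Since $U-\omega=o(D)$ by \eqref{UD}, we obtain, for large $t$,
\[
\frac{\dd}{\dd t}(y,g)\le-D^2+CK^{1/2}D+o(D^2)+CK\le-\tfrac12D^2+CK .
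\]
For $\eta>0$ small, the function $\Ec=E(\psi)-\omega+\eta(y,g)$ therefore satisfies $\dot\Ec\le-c(K+D^2)$. It tends to $0$, so it is nonnegative. By \eqref{UD}, $\Ec^{1-\theta}\le C(K^{1/2}+D)$. Hence, as long as $\Ec>0$,
\[
-\frac{\dd}{\dd t}\Ec^\theta\ge cK^{1/2}\ge c'\|\partial_ta\|_{H^{-1}} .
\]
If $\Ec$ vanishes at some time, then $K=0$ afterwards. In both cases $\partial_ta$ is integrable in time with values in $H^{-1}$, so $\Omega$ is a single point. Together with \eqref{dist}, this proves Theorem \ref{thmA}. \qed

\section{Optimal rates around the plane wave}\label{sec4}

We prove Theorem \ref{thmB}. In this section $\|\cdot\|$ denotes the $H^s$ norm.

\subsection{Elimination of the mass constraint}
Much as in \cite{CF}, we parametrize the functions of unit mass near $1$ by
\[
\psi=\sqrt{1-\|v\|_{L^2}^2}+v,\qquad v\in X=\{v\in H^s\mid\re\av v=0\}.
\]
The equation becomes
\begin{equation}\label{v}
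\partial_tv=Lv+R(v).
\end{equation}
Here $R$ is the projection on $X$ of a convergent power series in $v$, $\bar v$ and $\|v\|_{L^2}^2$, vanishing to second order at $v=0$. Writing $v=p+iq$, the operator $L$ acts on $(p_j,q_j)$ by the matrix $A_n$, $n=|j|^2$, for $j\ne0$. It multiplies $q_0$ by $-\mu$.

For $\lambda\ge-\frac12$, the quantity $n(n+2\lambda)$ is nonnegative and increasing for $n\ge1$. Formula \eqref{block} gives, uniformly in $n\geq1$,
\begin{equation}\label{an}
|e^{tA_n}|\le C(1+t)e^{-\alpha_nt},\qquad\alpha_n=\frac\mu2-\Big(\frac{\mu^2}4-n(n+2\lambda)\Big)_+^{1/2},
\end{equation}
and the factor $1+t$ is needed only if $\delta_n=0$.

\subsection{The case $\lambda>-\frac12$}
Set $\ell(t)=(1+\beta t)e^{-\alpha t}$, and note that $\alpha=\alpha_1$. If $\delta_n=0$ for some $n\ge2$, then $\alpha<\frac\mu2=\alpha_n$, so this block is still $O(e^{-\alpha t})$. Hence $\|e^{tL}\|\le C\ell(t)$. Since $\int_0^t\ell(t-t')\ell(t')^2\,\dd t'\le C\ell(t)$, Duhamel's formula and a continuity argument give global existence and
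\[
\|v(t)-e^{tL}v(0)\|\le C\eps^2\ell(t).
\]
This proves \eqref{exp}. For $v(0)$ a small real multiple of $\cos x_1$, \eqref{block} gives $\|e^{tL}v(0)\|\ge c\,\eps\,\ell(t)$, so the rate is attained.

To prove \eqref{modes}, note that $y\mapsto\frac\mu2-(\frac{\mu^2}4-y)^{1/2}$ is convex and increasing on $[0,\frac{\mu^2}4]$ and vanishes at $0$. As $n(n+2\lambda)\ge n(1+2\lambda)$, we get
\begin{equation}\label{conv}
\alpha_n\ge\min\big(n\alpha,\tfrac\mu2\big)\ge\gamma_j\qquad\text{for }n=|j|^2\ge1 .
\end{equation}
With $\gamma_0=0$, the exponents $\gamma_j$ are bounded, even and subadditive. So the norms
\[
\|v\|_t^2=\sum_j(1+|j|^2)^se^{2(1-\eta)\gamma_jt}|v_j|^2
\]
are algebra norms with a constant independent of $t\ge0$. Hence $\|R(v)\|_t\le C\|v\|_t^2$ when $\|v\|_t$ is small. By \eqref{an} and \eqref{conv},
\[
\|e^{(t-t')L}v\|_t\le C_\eta e^{-\eta\alpha(t-t')/2}\|v\|_{t'}\qquad\text{for }t\ge t'.
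\]
We shift the origin of time so that $\|v(0)\|$ is small in terms of $\eta$. The same continuity argument then bounds $\|v(t)\|_t$, which gives \eqref{modes}.

\begin{remark}\label{rem}\normalfont
In \cite[Theorem 1]{CF} it is also stated that each $\psi_j$ decays at its linear rate $\alpha_{|j|^2}$. Quadratic interactions prevent this when $\alpha<\mu/4$, hence for all large $\mu$.

Indeed, take $v(0)$ a small nonzero real multiple of $\cos x_1$. The solution is an even function of $x_1$ alone. By Duhamel's formula, $e^{\alpha t}v(t)$ converges to an element of the slowest eigenspace, namely $k(1-i\alpha)\cos x_1$ with $k\in\R$. We have $k\ne0$ by the lower bound above. Write $\psi=1+p+iq$, so that $\partial_tp=-\Delta q+qV$. Since $\mu\alpha-2\lambda=1+\alpha^2$,
\[
qV=k^2\alpha(1+\alpha^2)\,e^{-2\alpha t}\big(\cos^2x_1+o(1)\big).
\]
Let $j=(2,0,\dots,0)$. If $\psi_j$ were $o(e^{-2\alpha t})$, then $e^{2\alpha t}\dot p_j$ would have a nonzero limit, which is incompatible with $p_j=o(e^{-2\alpha t})$. Yet $\alpha_4>2\alpha$ by \eqref{conv}. For this mode the correct exponent is $\gamma_j=2\alpha$.
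\end{remark}

\subsection{The case $\lambda=-\frac12$}
Now $X=X_c\oplus X_s$. The space $X_c=\ker L$ consists of the functions $\sum_k\re(\xi_ke^{ix_k})$ with $\xi\in\C^d$. The space $X_s$ is invariant, and $e^{tL}$ decays exponentially on it. We equip $X_s$ with an equivalent norm, still denoted by $\|\cdot\|$, for which $\|e^{tL}y\|\le e^{-2\gamma t}\|y\|$ with $\gamma>0$.

We first build an approximately invariant manifold. For $\zeta=\varrho e^{-ix_0}\in\C$ and $\vartheta=x-x_0$, set
\[
\varphi(\zeta,x)=\varrho\cos\vartheta-\varrho^2\Big(\frac12+\frac16\cos2\vartheta\Big)+\frac{\varrho^3}{24}\cos3\vartheta-\frac{i\varrho^3}{3\mu}\cos\vartheta .
\]
This is a polynomial in $\zeta$ and $\bar\zeta$. Its real part $r$ satisfies
\begin{align*}
r''+r&=-\frac{\varrho^2}2(1-\cos2\vartheta)-\frac{\varrho^3}3\cos3\vartheta,\\
r'^2&=\frac{\varrho^2}2(1-\cos2\vartheta)-\frac{\varrho^3}3(\cos\vartheta-\cos3\vartheta)+O(\varrho^4),
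\end{align*}
and $\av{e^{2r}}=1+O(\varrho^4)$. With $S=\im\varphi$, it follows that
\[
r''+r'^2+r-\mu S=O(\varrho^4),\qquad-S''=-\frac{\varrho^3}{3\mu}\cos\vartheta .
\]
So $\varphi$ solves \eqref{rS} up to $O(\varrho^4)$ when $\dot\zeta=-|\zeta|^2\zeta/(3\mu)$. The system \eqref{rS} is additive on functions of separate variables. We therefore set
\[
\Phi(\xi)=\sum_{k=1}^d\varphi(\xi_k,x_k),\qquad h(\xi)=e^{\Phi(\xi)}-\re\av{e^{\Phi(\xi)}},\qquad G(\xi)_k=-\frac{|\xi_k|^2\xi_k}{3\mu}.
\]
Since $\|e^\Phi\|_{L^2}=1+O(|\xi|^4)$, we obtain in $X$
\[
Dh(\xi)G(\xi)=Lh(\xi)+R(h(\xi))+O(|\xi|^4).
\]

The differential $Dh(0)$ is an isomorphism onto $X_c$. Thus every small $v$ can be written uniquely as $v=h(\xi)+y$ with $\xi$ small and $y\in X_s$. The quantity $W=|\xi|+\|y\|$ is comparable to $\|v\|$. Equation \eqref{v} becomes
\[
Dh(\xi)\big(\dot\xi-G(\xi)\big)+\partial_ty-Ly=O\big(|\xi|^4+W\|y\|\big).
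\]
We project on $X_c$ and then on $X_s$. For $W$ small, and with $D^+$ the upper right derivative, this gives
\begin{equation}\label{cm}
|\dot\xi-G(\xi)|\le C\big(|\xi|^4+W\|y\|\big),\qquad D^+\|y\|\le-\gamma\|y\|+C|\xi|^4 .
\end{equation}
Since $\re(\bar\xi\cdot G(\xi))\le-|\xi|^4/(3\mu d)$, we deduce $D^+W\le-cW^3$. This proves global existence and $W\le C\eps(1+\eps^2t)^{-1/2}$. Going back to \eqref{cm}, we find $\|y\|=O(t^{-2})$ and $\dot\xi=G(\xi)+O(t^{-2})$.

In the time $\tau=\log t$, the quantity $B=\sqrt t\,\xi_k$ satisfies
\[
\frac{\dd B}{\dd\tau}=\Big(\frac12-\frac{|B|^2}{3\mu}\Big)B+O(e^{-\tau/2}).
\]
For each $c\in(0,\sqrt{3\mu/2})$, the region $|B|\ge c$ is forward invariant for large $\tau$. So either $B\to0$, or $|B|$ eventually stays bounded away from zero. In the second case $|B|\to\sqrt{3\mu/2}$, and the argument of $B$ converges because its derivative is $O(e^{-\tau/2})$. This proves \eqref{profile}.

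Suppose that $\|y\|<|\xi|^3$ at some time. In this region $|\dot\xi|\le C|\xi|^3$, and \eqref{cm} gives $D^+(\|y\|-|\xi|^3)\le-\gamma(\|y\|-|\xi|^3)$. The region is therefore invariant, so $|\xi|\ge ct^{-1/2}$ for large $t$ and $\Jc\ne\emptyset$. Consequently, if $\Jc=\emptyset$, then $|\xi|^3\le\|y\|$ at all times, and \eqref{cm} gives exponential decay.

Finally, let $\chi$ be a one-dimensional solution with $y(0)=0$ and $\xi(0)\ne0$ small. We have just seen that its profile is nontrivial. The product $\prod_{k\in\Jc}\chi(t,x_k)$ is a solution on $\T^d$ of unit mass, and it realizes any given set $\Jc$.

\subsection{The case $\lambda<-\frac12$}
Let $\psi^0$ be $1+\eta\cos x_1$, normalized in $L^2$. For small $\eta\ne0$,
\[
E(\psi^0)=\tfrac12(1+2\lambda)\eta^2+O(\eta^3)<0 .
\]
Suppose that the solution stays in the ball $\|\psi-1\|\le\eps_0$. It is smooth and satisfies (b). By Theorem \ref{thmA}, it converges to some $a_\infty e^{-i\omega/\mu}$, with $\omega=U(a_\infty)<0$ and $|\omega|+\|a_\infty-1\|_{L^\infty}\le C\eps_0$. We have $\Gamma_0(a_\infty)=\omega a_\infty$. Lemma \ref{loj}, applied at the solution $1$ of $\Gamma_0(a_*)=0$, then gives $|\omega|^{1-\theta}\le C|\omega|$. This is impossible if $\eps_0$ is small, and Theorem \ref{thmB} is proved. \qed

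\section{The energy threshold on the circle}\label{sec5}

We prove Theorem \ref{thmC}. By \eqref{jensen} and the compact embedding $H^1(\T)\subset C(\T)$, the minimum $E_*$ is attained at some $u_*\ge0$.

\subsection{Below the threshold}
Let $E(\psi^0)<E_*$, and suppose that $\min_xa(t_n,x)\to0$ for some times $t_n<T^*$. A subsequence of $a(t_n)$ converges weakly in $H^1$ and uniformly. Its limit $\tilde a$ has unit mass, vanishes somewhere, and satisfies $U(\tilde a)\le E(\psi^0)<E_*$. This contradicts the definition of $E_*$. So (c) holds, and Theorem \ref{thmA} applies.

A nonnegative minimizer of $U$ on the whole unit sphere is a $C^2$ solution of $\Gamma_\omega(a)=0$ for some $\omega$. A zero of this function would be a double zero. Since $y\log y^2$ is log-Lipschitz, Osgood's uniqueness theorem would then give $a\equiv0$. Hence $E_*>\min U$. If $\lambda\ge-\frac12$, Lemma \ref{rigid} shows that $\min U=U(1)=0$. This proves (i).

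\subsection{Formation of vacuum}
Choose a smooth $g_1\ge0$, close to $u_*$ in $H^1$, which vanishes only at $x=0$. Choose a real $h\in C_c^\infty(-1,1)$ with $h(0)=0$ and $h'(0)=h''(0)=1$. For small $\ell,\eta>0$, set
\[
g_2(x)=\ell\,h(x/\ell),\qquad g=g_1+ig_2,\qquad\psi^0=g+\eta .
\]
Since $\re\psi^0>0$, we may take the principal logarithm. We have $\|g_2\|_{H^1}=O(\ell^{1/2})$. So $\psi^0$, once normalized, has energy less than $E_*+\delta$ if $\|g_1-u_*\|_{H^1}$, $\ell$ and $\eta$ are small enough. By scaling and Theorem \ref{thmA}, it suffices to show that $T^*<\infty$ for suitable $\ell$ and $\eta$.

Assume that $T^*=\infty$. Let $\tau$ be the supremum of the times $t\le1$ such that $|S|<\pi$ on $[0,t]\times\T$. The energy bounds $\psi$ in $H^1$, uniformly in $\ell$ and $\eta$. On $[0,\tau]$, $S\psi$ is then bounded in $H^1$. The map $y\mapsto y\log|y|^2$ is $\frac78$-H\"older on bounded sets, so $\psi\log|\psi|^2$ is bounded in $B^{7/8}_{2,\infty}\subset H^{3/4}$. Duhamel's formula in $H^{3/4}\subset L^\infty$ gives
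\begin{equation}\label{close}
\|\psi(t)-e^{it\Delta}\psi^0\|_{L^\infty}\le C_1t,\qquad0\le t\le\tau,
\end{equation}
with $C_1$ independent of $\ell$ and $\eta$. We fix $\ell$ small with $1/\ell\ge C_1+2$. From now on, constants may depend on $\ell$, but not on $\eta$.

The derivative $\partial_t\psi$ solves \eqref{lin}, where $V$ is real and $|b|=1$. Hence $\|\partial_t\psi\|_{L^2}\le C$ on $[0,1]$. By the equation, $\|\psi\|_{H^2}\le C$ on $[0,\tau]$, and interpolation gives
\[
\|\psi(t)-\psi^0\|_{C^1}\le Ct^{1/4},\qquad0\le t\le\tau .
\]
Choose $x_*>0$ such that $g_2'\ge\frac34$ on $[-x_*,x_*]$. There is $t_0\in(0,1)$, independent of $\eta$, such that the following holds for $t\le\min(\tau,t_0)$.
\begin{itemize}
\item $\re\psi>0$ outside $(-x_*,x_*)$.
\item On $[-x_*,x_*]$, we have $\partial_x\im\psi\ge\frac12$, and $\im\psi$ changes sign.
\end{itemize}
So $\im\psi(t,\cdot)$ has a unique zero $x(t)$ in this interval, and $x(t)$ is continuous. The real number $\psi(t,x(t))$ equals $\eta$ at $t=0$ and never vanishes, so it stays positive. Thus $\psi$ omits the half-line $(-\infty,0]$, and $|S|<\pi$ up to and including the time $\min(\tau,t_0)$. Therefore $\tau\ge t_0$.

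Uniformly in $x$, we have $e^{it\Delta}\psi^0=\eta+g+itg''+O(t^2)$. By \eqref{close}, $\im\psi(t,0)=O(t)$, and so $x(t)=O(t)$. Since $g_1(0)=g_1'(0)=0$ and $g_2''(0)=1/\ell$, taking real parts in \eqref{close} yields, for $t\le t_0$,
\[
0<\psi(t,x(t))\le\eta-\frac t\ell+C_1t+Ct^2\le\eta-2t+Ct^2 .
\]
For $\eta$ small, this fails at $t=\eta$. Hence $T^*<\infty$, and Theorem \ref{thmC} is proved. \qed

\end{document}
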